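\documentclass[11pt,hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Zd}{\mathbb Z^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\frac12}
\newcommand{\bg}{\bar g}
\newcommand{\cC}{\mathcal C}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{A short proof that high-dimensional long-range models\\
have random walk correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved that, above the upper critical dimension, the two-point functions of spread-out long-range percolation, Ising model, and self-avoiding walk are constant multiples of random walk two-point functions.
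That proof takes three lace expansions and their diagrammatic estimates as input.
We prove the full theorem from classical correlation inequalities alone.
A single linear equation for the two-point function in the presence of an obstacle, together with a weight for which this equation is a contraction, replaces the expansion coefficients and their bounds.
The Ising model is handled by the same argument as the self-avoiding walk.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Consider percolation, the Ising model, or the self-avoiding walk (SAW) on $\Zd$, with couplings of order $|x|^{-d-\alpha}$. The upper critical dimension is $d_c=m(\alpha\wedge2)$. Here and throughout,
\begin{equation}
(m,\ell)=\begin{cases}(2,3)&(\text{Ising, SAW})\\ (3,2)&(\text{percolation}).\end{cases}
\end{equation}
Chen and Sakai \cite{CS15,CS19} found the asymptotic decay of the critical two-point function of the spread-out models above $d_c$. Liu \cite{Liu25} then discovered that, when the couplings have a heavy enough tail, the two-point function is exactly a multiple of the Green function of a random walk. The reason is that the correction produced by the lace expansion is pointwise much smaller than the coupling, so it can be absorbed into the step distribution.

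Much of the work behind this theorem lies in the results that \cite{Liu25} quotes. These include the lace expansions of Brydges and Spencer \cite{BS85}, Hara and Slade \cite{HS90}, and Sakai \cite{Saka07}, and pointwise bounds on their coefficients of every order \cite{HHS03,CS15,CS19,Saka22}. The Ising case is the hardest. Its expansion is built on random currents, and the bounds require a second lace expansion of the coefficients themselves \cite{Saka22}. The proof also quotes heat kernel bounds, the subcritical decay needed for the continuity of a bootstrap function, and the mean-field behaviour of the susceptibility. Bochner--Riesz means are used at the critical point.

We give a proof that quotes none of these results. Its only model-specific inputs are the classical correlation inequalities in Section~\ref{sec:inputs}. Like \cite{Liu25}, it ends by absorbing a correction into the step distribution. The simplification is in how the correction is produced and bounded, and in how the critical point is reached.

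We know of no proof of the theorem other than \cite{Liu25}. Duminil-Copin, Markar, Panis, and Slade \cite{DMPS26} have recently given a simple proof of mean-field behaviour for all three models without any expansion. They treat finite-range couplings and obtain an upper bound with a small loss in the exponent, rather than an identity. We borrow one of their ideas for our bootstrap. This and our other debts are described in Section~\ref{sec:strategy}.

\smallskip\noindent\textbf{Notation.}
For $L\ge1$ we set
\[
\eps=L^{-d},\qquad \ang x=|x|\vee L,\qquad j(x)=L^\alpha\ang x^{-d-\alpha}.
\]
A function $f$ on $\Zd$ is also written as $f(x,y)=f(y-x)$, and $\delta$ is the indicator of the origin. Constants implicit in $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $d$, $\alpha$, and the constants in Assumption~\ref{ass:J}. We always take $L$ large in terms of these.

\subsection{The models}

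The coupling satisfies the following hypothesis, which is \cite[Assumption~1.1]{Liu25} up to the value of $M$.

\begin{assumption}\label{ass:J}
$J$ is a $\Zd$-symmetric probability distribution on $\Zd$ with $J(0)=0$. There are constants $M\ge1$ and $\Delta\in(0,1)$ such that $M^{-1}j(x)\le J(x)\le Mj(x)$ for $x\ne0$, and such that $\hat J(k)=\sum_xJ(x)e^{ik\cdot x}$ satisfies, on $(-\pi,\pi]^d$,
\begin{equation}\label{eq:Jhat}
1+\hat J(k)>\Delta\quad(\text{all }k),\qquad 1-\hat J(k)>\Delta\quad(\|k\|_\infty>L^{-1}).
\end{equation}
\end{assumption}

Each model has a two-point function $G_\beta$. For SAW, $G_\beta(x)$ is the sum of $\prod_i\beta J(\omega_i,\omega_{i+1})$ over self-avoiding walks $\omega$ from $0$ to $x$. For percolation, bonds $\{x,y\}$ are independently open with probability $\beta J(x,y)$, and $G_\beta(x)=\P(0\lr x)$. For the Ising model, $G_\beta(x)$ is the infinite-volume limit of $\ang{\sigma_0\sigma_x}$ with free boundary conditions and Gibbs weight $\exp(\sum_{\{x,y\}}\beta J(x,y)\sigma_x\sigma_y)$.

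In each case $G_\beta(0)=1$, and $G_\beta$ is the increasing limit of the two-point functions $G^\Lambda_\beta$ of finite sets $\Lambda\uparrow\Zd$. These are continuous and nondecreasing in $\beta$, so $G_\beta$ is nondecreasing and left-continuous. Let $\chi(\beta)=\sum_xG_\beta(x)$ and $\beta_c=\sup\{\beta:\chi(\beta)<\infty\}$.

The theorem is stated in the variables of \cite{Liu25}. Define a number $p$ and a probability distribution $D$ by
\begin{equation}
pD(x)=\begin{cases}\beta J(x)&(\text{percolation, SAW})\\ \tanh(\beta J(x))&(\text{Ising}).\end{cases}
\end{equation}
We write $G_p$ for the corresponding $G_\beta$, and $p_c$ for the value of $p$ at $\beta_c$.

\subsection{Main result}

For a probability distribution $P$ on $\Zd$ and $\mu\in[0,1]$, let $S^P_\mu=\sum_{n\ge0}\mu^nP^{*n}$.

\begin{theorem}\label{thm:main}
Let $d>d_c$ and $0<\alpha\le2+(\ell-1)(d-d_c)$, or let $d=d_c$ and $\alpha=2$. Suppose $J$ obeys Assumption~\ref{ass:J} with $L$ sufficiently large. For every $p\in[\half,p_c]$ there exist $A_p>0$, $\mu_p\in[0,1]$, and a $\Zd$-symmetric probability distribution $P=P_p$ with $P(0)=0$, such that
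\begin{equation}
G_p=A_pS^P_{\mu_p}.
\end{equation}
Uniformly in $p\in[\half,p_c]$ and $x\ne0$,
\begin{equation}
A_p,\ \frac{\mu_p}p=1+O(L^{-d}),\qquad \frac{P(x)}{D(x)}=1+O(L^{-(\ell-1)d}),
\end{equation}
and
\begin{equation}\label{eq:mass}
1-\mu_p=[1+O(L^{-d})](p_c-p).
\end{equation}
\end{theorem}

This is \cite[Theorem~1.2]{Liu25}, with \eqref{eq:mass} in place of the weaker statements $\mu_{p_c}=1$ and $1-\mu_p\asymp p_c-p$. Its hypotheses are in force from now on.

\subsection{Classical inequalities}\label{sec:inputs}

For percolation we use the BK inequality \cite{BK85}: the probability that several pairs of points are joined by bond-disjoint open paths is at most the product of their two-point functions.

For finite zero-field Ising ferromagnets we use Griffiths' inequalities \cite{Grif67}, which state that $\ang{\sigma_x\sigma_y}$ and the covariance $\ang{\sigma_x\sigma_y;\sigma_u\sigma_v}$ are nonnegative. We also use Aizenman's tree bound \cite{Aize82} and the Lebowitz inequality \cite{Lebo74}, which are the two sides of
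\begin{equation}\label{eq:U4}
-2\sum_z\prod_{i=1}^4\ang{\sigma_{x_i}\sigma_z}\le U_4(x_1,x_2,x_3,x_4)\le0 .
\end{equation}
Here $U_4$ is the four-point function minus the three products of two-point functions given by the pairings.

These inequalities have the following standard consequences \cite{Aize82,AN84,Slad06,DMPS26}. The short derivation is recalled in the Appendix.

\begin{lemma}\label{lem:diff}
\textup{(i)} If $\beta\le2$ and $0\le h<1/\chi(\beta)$, then
$G_{\beta+h}\le U_h:=\sum_{n\ge0}h^nG_\beta*(J*G_\beta)^{*n}$.

\textup{(ii)} On $[0,\beta_c\wedge2)$, the function $\chi$ is locally Lipschitz and
$\chi'\ge[1-(J*G_\beta^{*m})(0)]\chi^2$ almost everywhere.
\end{lemma}

\subsection{Strategy of proof}\label{sec:strategy}

The proof rests on three observations.

\emph{A contraction.} The amount by which an obstacle lowers the two-point function can itself be expressed through two-point functions with other obstacles. This gives a closed linear equation. If $G_\beta$ obeys a random walk upper bound, the operator $T$ in this equation contracts an explicit weight, and solving the equation yields the random walk representation. For percolation and SAW, the equation is the first step of the inclusion--exclusion lace expansion \cite{HS90,Slad06}, and the powers of $T$ would generate its coefficients. We only ever have to estimate $T$ itself. The estimate uses one convolution bound, of the kind introduced in \cite{HHS03}. (An operator on clusters is used for a different purpose in \cite{Blan26}.)

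\emph{The Ising model as a walk.} Switching off the couplings at one site continuously gives a first-step recursion of the same form as the one for SAW. The Lebowitz inequality controls how its coefficients depend on the obstacle. The recursion is a version of the Brydges--Fr\"ohlich--Spencer representation \cite{BFS82}. The closest precedent is the work of Brydges, Helmuth, and Holmes \cite{BHH21}, who combined that representation with correlation inequalities in a continuous-time lace expansion for weakly coupled $|\varphi|^4$ models.

\emph{The representation propagates.} If $G_\beta$ is a multiple of a random walk two-point function, then so is the function $U_h$ of Lemma~\ref{lem:diff}. The random walk upper bound therefore extends from $\beta$ to $\beta+h$ with the same constant, and no continuity argument is needed. The use of Lemma~\ref{lem:diff}(i) to compare the model with an effective random walk is taken from \cite{DMPS26}.

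Section~\ref{sec:rw} contains the estimates that do not involve the models. Section~\ref{sec:proof} proves the theorem.

\section{Random walk two-point function}\label{sec:rw}

For $r\ge L$ define
\begin{equation}
\psi(r)=\begin{cases}(L/r)^{\alpha\wedge2}&(\alpha\ne2)\\ (L/r)^2\log(er/L)&(\alpha=2),\end{cases}
\qquad \gamma(r)=\frac1{r^d\psi(r)},
\end{equation}
and set
\begin{equation}
g(x)=\gamma(\ang x),\qquad \bg=\delta+g .
\end{equation}
Both $\psi$ and $\gamma$ decrease, with $\psi(L)=1$ and $\gamma(L)=\eps$. The letter $R$ ranges over the scales $L,2L,4L,\dots$. Directly from the definitions,
\begin{equation}\label{eq:scales}
2^{-d}\le\frac{\gamma(2r)}{\gamma(r)}\le2^{-(d-\alpha\wedge2)},\qquad
\frac{\psi(r)}{\psi(R)}\lesssim\Bigl(\frac Rr\Bigr)^{(\alpha\wedge2)/2}\quad(R\le r),\qquad
j(x)\le\frac{\psi(\ang x)}{\ang x^d}\le g(x).
\end{equation}
Summing over scales gives, for $r\ge L$ and any fixed $c>0$,
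\begin{equation}\label{eq:sums}
\sum_{|y|\le cr}g(y)\lesssim\frac1{\psi(r)},\qquad \sum_{|y|\le cr}|y|^2J(y)\asymp r^2\psi(r).
\end{equation}

\begin{lemma}\label{lem:g}
We have
\[
g(x)\wedge g(y)\lesssim g(x+y),\qquad J*\bg\lesssim g,\qquad j*j\lesssim j,\qquad
g^{*n}\lesssim\eps\ \ (1\le n\le m),\qquad g^\ell\le\eps^{\ell-1}j .
\]
\end{lemma}

\begin{proof}
One of $\ang x,\ang y$ is at least $\half\ang{x+y}$. This gives the first bound, and also the third since $\sum_xj(x)\lesssim1$.

In $\sum_yJ(x-y)g(y)$, the terms with $\ang y\ge\half\ang x$ contribute $O(g(x))$. In the others $J(x-y)\lesssim j(x)$, so by \eqref{eq:scales}--\eqref{eq:sums} they contribute $O(\ang x^{-d})=O(g(x))$. As $J\lesssim g$, the second bound follows.

For the fourth, group the terms $g(y_1)\cdots g(y_n)$ of $g^{*n}(x)$ by the scale $R$ of the largest $\ang{y_i}$. That factor is at most $\gamma(R)$, and the other variables are summed using \eqref{eq:sums}. Hence $g^{*n}\lesssim\sum_RR^{-d}\psi(R)^{-m}$. This is $O(\eps)$ if $d>d_c$. If $d=d_c$ and $\alpha=2$, it is of order $\eps\sum_{i\ge1}i^{-m}\lesssim\eps$.

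Finally, $g(x)\le\eps(L/\ang x)^{d-\alpha\wedge2}$, and
$\ell(d-\alpha\wedge2)=d+\alpha\wedge2+(\ell-1)(d-d_c)\ge d+\alpha$.
\end{proof}

The next bound is essentially due to Chen and Sakai \cite{CS15,CS19}. We give a direct proof, using the familiar separation of long and short jumps (cf.\ \cite{BL02}).

\begin{proposition}\label{prop:rw}
There is a constant $C_0$ such that $S^Q_1\le\delta+C_0g$ for every $\Zd$-symmetric probability distribution $Q$ with $\half J\le Q\le2J$.
\end{proposition}

\begin{proof}
Let $r$ be one of the scales, let $\theta\in(0,1)$, and put $n=2\vee\lceil\theta/\psi(r)\rceil$. We split $S_1^Q(x)=\sum_iQ^{*i}(x)$ at time $n$.

\emph{Long times.} Let $r_k=L\vee\|k\|_\infty^{-1}$. Since $1\pm\hat Q\ge\half(1\pm\hat J)$, we have $1-|\hat Q(k)|\gtrsim\psi(r_k)$. Indeed, \eqref{eq:Jhat} covers everything except the lower bound on $1-\hat J(k)$ for $\|k\|_\infty\le L^{-1}$. That bound follows from \eqref{eq:sums} and symmetry, because $1-\cos(k\cdot y)\gtrsim(k\cdot y)^2$ when $|y|\le r_k/\sqrt d$.

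The integral of $\hat Q^2$ over $\{R\le r_k<2R\}$ is $O(R^{-d})$, by Parseval's identity if $R=L$ and by a volume bound otherwise. Therefore
\begin{equation}\label{eq:long}
\sum_{i\ge n}Q^{*i}(x)\le\int\frac{|\hat Q(k)|^n}{1-|\hat Q(k)|}\frac{dk}{(2\pi)^d}
\lesssim\sum_R\gamma(R)e^{-c\theta\psi(R)/\psi(r)}\le C_\theta\gamma(r),
\end{equation}
where the last step uses \eqref{eq:scales}. For $r=L$ we have $n=2$, so $S_1^Q-\delta\lesssim\eps$ everywhere.

\emph{Short times.} Let $u(r)=\sup_{|x|\ge r}S_1^Q(x)$, and take $|x|\ge r\ge2L$. If $n=2$, the times $i<n$ contribute $Q(x)\lesssim\gamma(r)$. Otherwise $n\le2\theta/\psi(r)$. Paths with a step longer than $r/4$ then contribute at most $n^2\max_{|y|>r/4}Q(y)\lesssim\gamma(r)$.

Any other path leaves the ball of radius $r/4$ before time $n$ using only short steps, and lands at distance at least $r/2$ from $x$. Such an exit has probability $O(n\psi(r))=O(\theta)$, by \eqref{eq:sums} and Kolmogorov's inequality for the walk with its long steps suppressed. With the strong Markov property and \eqref{eq:long}, we get
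\[
u(r)\le C'_\theta\gamma(r)+C_1\theta\,u(r/2),
\]
where $C_1\ge1$ does not depend on $\theta$. The choice $\theta=2^{-d-1}/C_1$ gives $u(r)/\gamma(r)\le C'_\theta+\half u(r/2)/\gamma(r/2)$. Hence $u\lesssim\gamma$, by induction on the scale.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Bootstrap argument}

Call $\beta$ \emph{good} if $\beta\in[\half,2]$, $\chi(\beta)<\infty$, and $G_\beta\le\delta+2C_0g$. The following proposition is proved in Section~\ref{sec:rep}.

\begin{proposition}\label{prop:rep}
If $\beta$ is good, there are $A,\mu>0$ and a $\Zd$-symmetric probability distribution $P$ with $P(0)=0$ such that
\begin{gather}
G_\beta=A\delta+\mu P*G_\beta,\label{eq:renewal}\\
A,\ \frac\mu\beta=1+O(\eps),\qquad \frac{P(x)}{J(x)}=1+O(\eps^{\ell-1})\quad(x\ne0).\label{eq:close}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
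Let $\beta$ be good. Summing \eqref{eq:renewal} gives
\begin{equation}\label{eq:mu}
1-\mu=A/\chi(\beta)>0,
\end{equation}
and iterating it then gives $G_\beta=AS^P_\mu$.

\emph{Every $\beta\in[\half,\beta_c)$ is good.} Lemma~\ref{lem:diff}(i) at $\beta=0$ gives $G_{1/2}\le S^J_{1/2}$, so $\half$ is good by Proposition~\ref{prop:rw}. By monotonicity the good values form an interval. Call its right endpoint $\beta_*$.

Let $\beta$ be good and $0\le h<1/\chi(\beta)$. Convolving the identity $U_h=G_\beta+hG_\beta*J*U_h$ with $\delta-\mu P$ gives
\[
U_h=A\delta+(\mu P+AhJ)*U_h .
\]
By \eqref{eq:mu}, $\mu+Ah<1$. Thus $U_h=AS^Q_{\mu+Ah}$, where $Q$ is a convex combination of $P$ and $J$. Lemma~\ref{lem:diff}(i) and Proposition~\ref{prop:rw} now show that $\chi(\beta+h)<\infty$ and that $G_{\beta+h}(x)\le AC_0g(x)\le2C_0g(x)$ for $x\ne0$. Also $\beta+h<\beta+(1-\mu)/A=1+O(\eps)\le2$. So $\beta+h$ is good, and
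\begin{equation}\label{eq:chi-lower}
1/\chi(\beta)\le\beta_*-\beta\qquad(\tfrac12\le\beta<\beta_*).
\end{equation}
In particular $\chi(\beta)\to\infty$ as $\beta\uparrow\beta_*$, which means that $\beta_*=\beta_c$.

\emph{The killing rate.} For good $\beta$, Lemma~\ref{lem:g} gives $(J*G_\beta^{*m})(0)\lesssim(g*\bg^{*(m-1)})(0)\lesssim\eps$. By Lemma~\ref{lem:diff}(ii), $-(1/\chi)'\ge1-O(\eps)$. We integrate this up to $\beta_c$ and use \eqref{eq:mu}--\eqref{eq:chi-lower} to obtain
\begin{equation}\label{eq:mass-beta}
1-\mu=[1+O(\eps)](\beta_c-\beta).
\end{equation}

\emph{The critical point.} Choose $\beta_n\uparrow\beta_c$ along which $A$ and every $P(x)$ converge. We have $\mu\to1$, $P\le2J$, and $G_{\beta_n}\uparrow G_{\beta_c}\le\delta+2C_0g$. By dominated convergence the limiting $P$ is a probability distribution, and \eqref{eq:renewal}--\eqref{eq:close} hold at $\beta_c$ with $\mu=1$. Hence
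\[
G_{\beta_c}=A\sum_{n<N}P^{*n}+P^{*N}*G_{\beta_c}.
\]
The last term vanishes as $N\to\infty$, because $G_{\beta_c}$ tends to zero at infinity and $P^{*N}\to0$ pointwise by Proposition~\ref{prop:rw}. So $G_{\beta_c}=AS_1^P$.

This proves the theorem with $(\beta,J)$ in place of $(p,D)$. The two differ only for the Ising model. There $p\le\beta$, so $p\ge\half$ implies $\beta\ge\half$. Moreover $J\lesssim\eps$, so each of $p/\beta$, $dp/d\beta$, and $D(x)/J(x)$ is $1+O(\eps^2)$ for $\beta\le2$. All the estimates therefore carry over.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rep}}\label{sec:rep}

For the rest of Section~\ref{sec:proof}, fix a good $\beta$ and write $G=G_\beta$. Let
\begin{equation}
K(x)=\begin{cases}\beta J(x)&(\text{Ising, SAW})\\ \beta J(x)/(1-\beta J(x))&(\text{percolation}).\end{cases}
\end{equation}
Then $G\lesssim\bg$, $K*\bg\lesssim g$, and $K=\beta J+O(\eps^{\ell-1}j)$.

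For each model we will define a class of \emph{obstacles} $\xi$. An obstacle occupies finitely many sites, and we write $z\in\xi$ when $z$ is one of them. It has its own two-point function, with $0\le G_\xi(u,v)\le G(u,v)$. A \emph{state} is a pair $(x,\xi)$ with $x\in\Zd$. We work with families of functions on $\Zd$ indexed by states, such as
\begin{equation}
I_{x,\xi}=\delta(x,\cdot),\qquad Y_{x,\xi}=\sum_uK(x,u)G_\xi(u,\cdot).
\end{equation}
Operations on families are understood state by state; for example, $0\le Y\le I*K*G$. A signed kernel $T$ on states acts by $(TY)_{x,\xi}=\int T(x,\xi;dy,d\eta)Y_{y,\eta}$, and $|T|$ is its total variation. Likewise, $T_0Y$ is the integral of $Y$ against a measure $T_0$ on states.

\begin{lemma}[Contraction]\label{lem:cut}
There are a signed kernel $T$, a family $e$, and a family $\Phi$ of bounded nonnegative functions such that
\begin{equation}\label{eq:cut}
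Y=I*K*G-e-TY,\qquad |e|+|T|I\lesssim\Phi,\qquad |T|\Phi\le\tfrac12\Phi .
\end{equation}
There are also a positive measure $T_0$ on states and a function $e_0$ on $\Zd$ such that
\begin{equation}\label{eq:start}
G=e_0+T_0Y,\qquad |e_0-\delta|+|T_0I-\delta|+T_0\Phi\lesssim\eps\delta+g^\ell .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rep} assuming Lemma~\ref{lem:cut}]
Iterate the equation in \eqref{eq:cut}. The remainder after $N$ steps is at most $(|T|^NI)*K*G\lesssim2^{-N}\Phi*K*G$, which tends to zero because $\chi(\beta)<\infty$. Thus
\[
Y=(I+f_2)*K*G-f_1,\qquad f_1=\sum_{n\ge0}(-T)^ne,\qquad f_2=\sum_{n\ge1}(-T)^nI,
\]
with $|f_1|,|f_2|\lesssim\Phi$. Substituting into \eqref{eq:start}, we find
\begin{equation}
G=h_1+h_2*K*G,\qquad |h_i-\delta|\lesssim\eps\delta+g^\ell,
\end{equation}
where $h_1=e_0-T_0f_1$ and $h_2=T_0(I+f_2)$.

We finish as in \cite{LS23,Liu25}. By Lemma~\ref{lem:g}, $h_i=c_i\delta+O(\eps^{\ell-1}j)$ with $c_i=1+O(\eps)$. Since $j*j\lesssim j$, a Neumann series gives a convolution inverse $h_1^{-1}=c_1^{-1}\delta+O(\eps^{\ell-1}j)$. The function
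\[
F=h_1^{-1}*(\delta-h_2*K)=c_1^{-1}\delta-c_1^{-1}c_2\beta J+O(\eps^{\ell-1}j)
\]
satisfies $F*G=\delta$. It is $\Zd$-symmetric, being the unique inverse of $G$ in $\ell^1(\Zd)$. We have $F(0)=1+O(\eps)$. Since $j\lesssim J$ away from the origin, we also have $-F(x)=c_1^{-1}c_2\beta J(x)[1+O(\eps^{\ell-1})]>0$ for $x\ne0$. Setting $A=1/F(0)$ and $\mu P=\delta-AF$ gives \eqref{eq:renewal}--\eqref{eq:close}.
\end{proof}

The proof of Lemma~\ref{lem:cut} needs one convolution bound. It says that a rung joining two lines can be erased. Let $\kappa=\delta$ if $m=2$ and $\kappa=\bg$ if $m=3$. For $\lambda\in[\eps,1]$, let $g_\lambda=\lambda\delta+g$.

\begin{lemma}\label{lem:rung}
With constants independent of $\lambda$,
\begin{align}
\sum_{t,w}g(x,t)\bg(t,v)\;\kappa(t,w)\;\bg(x',w)\bg(w,v')&\lesssim g(x,v)\bg(x',v'),\label{eq:rung}\\
\sum_{t,w}g(x,t)\bg(t,v)\;\kappa(t,w)\;\bg(x',w)g_\lambda(w,v)&\lesssim\lambda\,g(x,v)\bg(x',v).\label{eq:rung-small}
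\end{align}
\end{lemma}

\begin{proof}
The first bound of Lemma~\ref{lem:g} implies that, for $f=g$ and for $f=\bg$,
\begin{equation}\label{eq:3G}
f(x,t)\bg(t,v)\lesssim f(x,v)[f(x,t)+\bg(t,v)].
\end{equation}
So the summand in \eqref{eq:rung} is bounded by a constant multiple of
\[
g(x,v)\bg(x',v')\times[g(x,t)+\bg(t,v)]\,\kappa(t,w)\,[\bg(x',w)+\bg(w,v')].
\]
Substitute $\bg=\delta+g$ in the last three factors and multiply out. Products consisting only of $\delta$'s vanish unless $t=w=v$. Every other product sums to a value of $g^{*n}$ with $1\le n\le m$, which is $O(\eps)$. This proves \eqref{eq:rung}, and it shows that omitting the term $t=w=v$ gains a factor $\eps\le\lambda$. In \eqref{eq:rung-small} we have $g_\lambda\le\bg$, and the term $t=w=v$ carries the factor $g_\lambda(0)\le2\lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cut} for the Ising model and self-avoiding walk}

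An obstacle is a function $\xi:\Zd\to[0,1]$ that equals $1$ outside a finite set, and $z\in\xi$ means $\xi_z\ne1$. We multiply obstacles pointwise. We write $\xi^{x,t}$ for $\xi$ with its value at $x$ multiplied by $t\in[0,1]$.

For SAW, $G_\xi$ is defined by giving each walk $\omega$ the additional weight $\prod_{z\in\omega}\xi_z$. For the Ising model, $G_\xi(x,y)=\xi_x\ang{\sigma_x\sigma_y}_\xi$, where $\ang\cdot_\xi$ has couplings $K(u,v)\xi_u\xi_v$. In both cases $0\le G_\xi\le G=G_{\one}$, where $\one$ is the constant function $1$.

\begin{lemma}[First step]\label{lem:step}
There are a probability measure $\nu$ on $[0,1]$ and coefficients $0\le q_\xi(x,t)\le2a_\xi(x)$ such that
\begin{equation}\label{eq:step}
G_\xi(x,\cdot)=a_\xi(x)\delta(x,\cdot)+\int\nu(dt)\,q_\xi(x,t)\,Y_{x,\xi^{x,t}} .
\end{equation}
They satisfy $a_{\one},q_{\one}=1+O(\eps)$ and, for all obstacles $\xi,\eta$,
\begin{equation}\label{eq:lip}
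|a_\eta(x)-a_{\xi\eta}(x)|+|q_\eta(x,t)-q_{\xi\eta}(x,t)|\lesssim\sum_{z\in\xi}\bg(x,z)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For SAW, take $\nu$ to be the point mass at $0$ and $a_\xi(x)=q_\xi(x,t)=\xi_x$.

For the Ising model, $\nu$ is Lebesgue measure. We first work in finite volume, with partition function $Z(\xi)$. Put $H=\sum_uK(x,u)\xi_x\xi_u\sigma_x\sigma_u$ and
\begin{equation}\label{eq:zeta}
\zeta_\xi(x,t)=\frac{Z(\xi^{x,t})}{Z(\xi)}=\exp\Bigl(-\int_t^1\ang H_{\xi^{x,s}}\,ds\Bigr).
\end{equation}
Since $\sigma_x^2=1$,
\[
\frac d{dt}\Bigl[\zeta_\xi(x,t)\ang{\sigma_x\sigma_y}_{\xi^{x,t}}\Bigr]
=\zeta_\xi(x,t)\ang{H\sigma_x\sigma_y}_{\xi^{x,t}}
=\xi_x\zeta_\xi(x,t)\sum_uK(x,u)\,\xi_u\ang{\sigma_u\sigma_y}_{\xi^{x,t}} .
\]
At $t=0$ the spin $\sigma_x$ is decoupled, so the bracket equals $\zeta_\xi(x,0)\delta(x,y)$. Integrating over $[0,1]$ and multiplying by $\xi_x$ gives \eqref{eq:step}, with
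\[
a_\xi(x)=\xi_x\zeta_\xi(x,0),\qquad q_\xi(x,t)=\xi_x^2\zeta_\xi(x,t).
\]
By Griffiths' inequalities, $0\le\ang H_{\xi^{x,s}}\le(K*G)(0)\lesssim\eps$. Hence $1-O(\eps)\le\zeta\le1$, which gives all the bounds except \eqref{eq:lip}.

For \eqref{eq:lip}, we differentiate $\ang H_{\xi^{x,s}}$ in $\xi_z$, which enters both $H$ and the measure. The Griffiths and Lebowitz inequalities give
$0\le\ang{\sigma_x\sigma_u;\sigma_z\sigma_w}_{\xi^{x,s}}\le G(x,z)G(u,w)+G(x,w)G(u,z)$. Summing against $K(x,u)K(z,w)$, we obtain
\[
0\le\frac{\partial}{\partial\xi_z}\ang H_{\xi^{x,s}}
\le\bigl[\,2\delta+KG+G\,(K*G*K)+(K*G)^2\,\bigr](x,z)\lesssim\bg(x,z)^2 .
\]
By \eqref{eq:zeta}, the derivatives of $\zeta$, $a$, and $q$ in $\xi_z$ are also $O(\bg(x,z)^2)$. This implies \eqref{eq:lip}, since $\eta$ and $\xi\eta$ differ only at sites of $\xi$.

Finally, \eqref{eq:zeta} expresses $\zeta$ through two-point functions, so everything passes to infinite volume by dominated convergence.
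\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut} for Ising and SAW]
\emph{Walks.} A marked walk $\omega$ from $u$ consists of sites $u=\omega_0,\dots,\omega_n$, with $n\ge0$, and marks $t_0,\dots,t_{n-1}\in[0,1]$. It creates obstacles $\eta_0=\one$ and $\eta_{i+1}=\eta_i^{\omega_i,t_i}$. Define a measure on marked walks of all lengths by
\[
\rho^u_\xi(d\omega)=\prod_{i<n}q_{\xi\eta_i}(\omega_i,t_i)K(\omega_i,\omega_{i+1})\,\nu(dt_i).
\]
Iterating \eqref{eq:step} and discarding the nonnegative remainder shows that the integral of $a_{\xi\eta_n}(y)$ over walks ending at $y$ is at most $G_\xi(u,y)\le G(u,y)$. We separate the last step of a walk and use $q\le2a$ to deduce that
\begin{equation}\label{eq:rho0}
\rho^u_\xi(\text{ends at }y)\le(\delta+2G*K)(u,y)\lesssim\bg(u,y).
\end{equation}
In particular, $\rho_\xi^u$ has finite total mass. After time $i$, a walk continues according to $\rho^{\omega_i}_{\xi\eta_i}$. Since \eqref{eq:rho0} is uniform in the obstacle, it follows that
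\begin{equation}\label{eq:rho1}
\rho^u_\xi(\text{visits }w,\text{ ends at }y)\lesssim\bg(u,w)\bg(w,y).
\end{equation}

\emph{The equation.} Fix $\xi$. Subtracting \eqref{eq:step} for $\xi\eta$ from \eqref{eq:step} for $\eta$ gives
\[
(G_\eta-G_{\xi\eta})(y,\cdot)=B_{y,\eta}+\int\nu(dt)\,q_{\xi\eta}(y,t)\sum_bK(y,b)\,(G_{\eta^{y,t}}-G_{\xi\eta^{y,t}})(b,\cdot),
\]
where
\begin{equation}\label{eq:B}
B_{y,\eta}=(a_\eta-a_{\xi\eta})(y)\,\delta(y,\cdot)+\int\nu(dt)\,(q_\eta-q_{\xi\eta})(y,t)\,Y_{y,\eta^{y,t}} .
\end{equation}
We iterate this, starting from $(y,\eta)=(u,\one)$. The remainder after $N$ steps is at most $\|G\|_\infty\rho^u_\xi(n=N)$, which tends to zero. After summing against $K(x,u)$, we obtain
\[
(K*G)(x,\cdot)-Y_{x,\xi}=\sum_uK(x,u)\int\rho^u_\xi(d\omega)\,B_{\omega_n,\eta_n}=:e_{x,\xi}+(TY)_{x,\xi},
\]
where $e$ and $T$ come from the first and second terms of \eqref{eq:B}. This is the equation in \eqref{eq:cut}. The new obstacle $\eta_n^{\omega_n,t}$ does not involve $\xi$, and all its sites lie on $\omega$.

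\emph{The weight.} Set
\[
\Phi_{x,\xi}(v)=g(x,v)\sum_{z\in\xi}\bg(z,v)g_\lambda(z,v).
\]
We apply \eqref{eq:lip} and \eqref{eq:rho1}, then \eqref{eq:rung-small}, and then \eqref{eq:rung}:
\begin{align*}
(|T|\Phi)_{x,\xi}(v)
&\lesssim\sum_{z\in\xi}\sum_y\bg(y,z)^2g(y,v)\sum_wg(x,w)\bg(w,v)\;\bg(y,w)g_\lambda(w,v)\\
&\lesssim\lambda\,g(x,v)\sum_{z\in\xi}\sum_yg(v,y)\bg(y,z)\;\bg(v,y)\bg(y,z)\\
&\lesssim\lambda\,g(x,v)\sum_{z\in\xi}g(v,z)\bg(v,z)\le\lambda\,\Phi_{x,\xi}(v).
\end{align*}
The constants do not depend on $\lambda$. We can therefore fix $\lambda$, independently of $L$, so that $|T|\Phi\le\half\Phi$ once $\eps\le\lambda$. By \eqref{eq:lip} and \eqref{eq:rho0},
\[
(|e|+|T|I)_{x,\xi}(y)\lesssim g(x,y)\sum_{z\in\xi}\bg(y,z)^2\le\lambda^{-1}\Phi_{x,\xi}(y).
\]
This completes \eqref{eq:cut}.

The identity in \eqref{eq:start} is \eqref{eq:step} with $x=0$ and $\xi=\one$. Its bound holds because $a_{\one},q_{\one}=1+O(\eps)$ and $\Phi_{0,\one^{0,t}}\le g\bg^2\lesssim\eps\delta+g^3$.
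\end{proof}

\subsection{Proof of Lemma~\ref{lem:cut} for percolation}

An obstacle is now a finite set $\xi\subset\Zd$, and $G_\xi(u,v)$ is the probability that $u$ and $v$ are joined by an open path with no vertex in $\xi$. Let $\cC$ be the cluster of $u$. It is almost surely finite, since $\chi(\beta)<\infty$.

Following \cite{HS90}, we say that $u\lr v$ \emph{through} $\xi$ if $u\lr v$ and every open path from $u$ to $v$ meets $\xi$. This event has probability $(G-G_\xi)(u,v)$. The \emph{pivotal} bonds of a connection $u\lr v$ are those used by every open path, ordered and directed from $u$ to $v$. Let $E_\xi(u,v)$ be the event that $u\lr v$ through $\xi$ and that no pivotal bond $(y,b)$ has $u\lr y$ through $\xi$.

\begin{proof}[Proof of Lemma~\ref{lem:cut} for percolation]
\emph{The equation.} Suppose that $u\lr v$ through $\xi$. Then either $E_\xi(u,v)$ occurs, or there is a first pivotal bond $(y,b)$ for which $u\lr y$ through $\xi$. A given bond $(y,b)$ plays this role exactly when it is open and closing it produces a configuration in
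\[
E_\xi(u,y)\cap\{b\notin\cC\}\cap\{b\lr v\}.
\]
This last event forces $\{y,b\}$ to be closed, and opening the bond multiplies its probability by $K(y,b)$. We condition on $\cC$ and the states of the bonds touching it. These determine $E_\xi(u,y)$, and the conditional probability of $\{b\notin\cC,\ b\lr v\}$ is $G_\cC(b,v)$. Hence
\begin{equation}\label{eq:perc}
(G-G_\xi)(u,\cdot)=\sum_y\E\bigl[\delta(y,\cdot)+Y_{y,\cC}\,;\,E_\xi(u,y)\bigr].
\end{equation}
Summing against $K(x,u)$ gives the equation in \eqref{eq:cut}, with
\[
T(x,\xi;y,\eta)=\sum_uK(x,u)\,\P(E_\xi(u,y),\ \cC=\eta),\qquad e=TI .
\]

\emph{Two BK bounds.} Define
\[
V(x,z,v)=\sum_tg(x,t)\bg(t,z)\bg(t,v),\qquad \bar V(u,z,v)=\sum_t\bg(u,t)\bg(t,z)\bg(t,v),
\]
so that $\sum_uK(x,u)\bar V(u,z,v)\lesssim V(x,z,v)$.

On $E_\xi(u,y)$, let $t$ be the head of the last pivotal bond, or $t=u$ if there is none. By Menger's theorem there are three bond-disjoint open paths, one from $u$ to $t$ and two from $t$ to $y$. By the definition of $E_\xi$, the first can be chosen to avoid $\xi$ before it reaches $t$. Both of the others must then meet $\xi$. The BK inequality gives
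\begin{equation}\label{eq:BK0}
\P(E_\xi(u,y))\lesssim\sum_{z\in\xi}\bar V(u,z,y)\bg(z,y).
\end{equation}
If in addition $w\in\cC$, then a fourth disjoint path joins $w$ to a vertex $s$ on one of the three. We choose $z\in\xi$ on a different one of the paths, running from $t$ to $y$. According to whether $s$ is on the first path or not, we get the two terms of
\begin{equation}\label{eq:BK1}
\P(E_\xi(u,y),\,w\in\cC)\lesssim\sum_{z\in\xi}\sum_{s,t}\bg(s,w)\bg(s,t)\bg(t,z)\bg(z,y)\bigl[\bg(u,s)\bg(t,y)+\bg(u,t)\bg(s,y)\bigr].
\end{equation}

\emph{The weight.} Set
\[
\Phi_{x,\xi}(v)=\sum_{z\in\xi}V(x,z,v)g_\lambda(z,v),
\]
which is bounded in $v$ by Lemma~\ref{lem:g}. We multiply \eqref{eq:BK1} by $V(y,w,v)g_\lambda(w,v)$ and sum over $w$ and $y$. By \eqref{eq:rung-small}, the sum over $w$ is
\[
\sum_w\bg(s,w)V(y,w,v)g_\lambda(w,v)\lesssim\lambda\,g(y,v)\bg(s,v).
\]
For each $z\in\xi$, what remains is $\lambda$ times the sum of
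\begin{align*}
&\sum_s\bg(u,s)\bg(s,v)\sum_{y,t}g(v,y)\bg(y,z)\;\bg(y,t)\;\bg(s,t)\bg(t,z)\qquad\text{and}\\
&\sum_t\bg(u,t)\bg(t,z)\sum_{y,s}g(v,y)\bg(y,z)\;\bg(y,s)\;\bg(t,s)\bg(s,v).
\end{align*}
By \eqref{eq:rung}, the inner sums are $O(g(v,z)\bg(s,z))$ and $O(g(v,z)\bg(t,v))$ respectively. Therefore
\begin{equation}\label{eq:perc-contract}
\sum_y\E\bigl[\Phi_{y,\cC}(v)\,;\,E_\xi(u,y)\bigr]\lesssim\lambda\sum_{z\in\xi}\bar V(u,z,v)g(z,v).
\end{equation}
Summing against $K(x,u)$ gives $T\Phi\lesssim\lambda\Phi$. As before, we fix $\lambda$ so that $T\Phi\le\half\Phi$. By \eqref{eq:BK0}, $e=TI\lesssim\lambda^{-1}\Phi$. This completes \eqref{eq:cut}.

The identity in \eqref{eq:start} is \eqref{eq:perc} with $u=0$ and $\xi=\{0\}$, for which $G_\xi(0,\cdot)=0$. Here $e_0=T_0I=\P(E_{\{0\}}(0,\cdot))$. This function equals $1$ at the origin. Elsewhere it is at most $G^2\lesssim g^2$, since the event requires two bond-disjoint paths. Finally, \eqref{eq:3G} and $\bg*\bg\lesssim1$ give $\bar V(0,0,v)\lesssim\bg(v)$. So \eqref{eq:perc-contract} yields $T_0\Phi\lesssim\bg g\lesssim\eps\delta+g^2$.
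\end{proof}

\appendix
\section{Differential inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
In a finite set $\Lambda$ we have $\partial_\beta G^\Lambda(x,y)=\sum_{a,b\in\Lambda}J(a,b)N(x,a,b,y)$, where $N$ is as follows.
\begin{itemize}
\item For SAW, $N$ is the total weight of pairs of disjoint self-avoiding walks from $x$ to $a$ and from $b$ to $y$.
\item For the Ising model, $N=G^\Lambda(x,a)G^\Lambda(b,y)+\half U_4(x,a,b,y)$.
\item For percolation, $N=\P(x\lr a,\ b\lr y,\ x\not\lr b\mid\{a,b\}\text{ closed})$, by Russo's formula.
\end{itemize}
In each case, with $G^{*0}=\delta$,
\begin{equation}\label{eq:N}
0\le G^\Lambda(x,a)G^\Lambda(b,y)-N\le\sum_{s,z}G(x,s)G(s,a)\,G^{*(m-2)}(s,z)\,G(b,z)G(z,y).
\end{equation}
For SAW, split an intersecting pair of walks at a common site. For the Ising model, this is \eqref{eq:U4}. For percolation, the first inequality is BK. For the second, conditioning on the cluster $\cC$ of $x$ gives $N\ge\E[G^\Lambda_\cC(b,y);a\in\cC]$. We then use the BK bounds
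\[
(G^\Lambda-G^\Lambda_\cC)(b,y)\le\sum_{z\in\cC}G(b,z)G(z,y),\qquad
\P(a,z\in\cC)\le\sum_sG(x,s)G(s,a)G(s,z).
\]

(i) By \eqref{eq:N}, $\partial_\beta G^\Lambda\le G^\Lambda JG^\Lambda$ entrywise, as matrices on $\Lambda$. The series $U_h$ converges in $\ell^1(\Zd)$ and satisfies $\partial_hU_h=U_h*J*U_h$, with $U_0\ge G^\Lambda_\beta$. On any compact subinterval of $[0,1/\chi(\beta))$, the function $f(h)=\max_{x,y\in\Lambda}(G^\Lambda_{\beta+h}-U_h)_+(x,y)$ therefore satisfies $f(h)\le C\int_0^hf$ for some finite $C$. By Gr\"onwall's lemma, $f=0$. Now let $\Lambda\uparrow\Zd$.

(ii) Summing (i) gives $\chi(\beta)\le\chi(\beta+h)\le\chi(\beta)/(1-h\chi(\beta))$, so $\chi$ is locally Lipschitz. Integrate the lower bound on $\partial_\beta G^\Lambda(0,y)$ given by \eqref{eq:N} over $[\beta_1,\beta_2]$, let $\Lambda\uparrow\Zd$, and sum over $y$. The result is
\[
\chi(\beta_2)-\chi(\beta_1)\ge\int_{\beta_1}^{\beta_2}\bigl[1-(J*G_\beta^{*m})(0)\bigr]\chi(\beta)^2\,d\beta,
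\]
which implies the claim.
\end{proof}

\end{document}
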